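# A short proof of the Assouad spectrum formula for Gatzouras–Lalley carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji, Fraser, Kolossváry and Rutar expressed the Assouad spectrum of every Gatzouras–Lalley carpet through the concave conjugate of a "column pressure". We give a short, self-contained proof of their theorem. The upper bound comes from summing one weight over a tree. The lower bound comes from one counting estimate and the separation of two convex sets in the plane.

## 1. Introduction

### The theorem

Let $\mathcal I$ be a finite non-empty set, and let
$$T_i(x,y)=(a_ix+x_i,\ b_iy+y_i),\qquad 0<b_i\le a_i<1\qquad(i\in\mathcal I),$$
with $b_i<a_i$ for at least one $i$. Assume that the rectangles $T_i((0,1)^2)$ are disjoint subsets of $(0,1)^2$, and that any two of their images under $\eta(x,y)=x$ are equal or disjoint. Let $K\subset[0,1]^2$ be the attractor. When $b_i<a_i$ for all $i$, the set $K$ is a *Gatzouras–Lalley carpet*.

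The indices whose rectangles have a given projection form a *column* $j\subset\mathcal I$. We write $a_j$ for their common width. Define $s\ge0$ and $t_{\min}\ge0$ by
$$\sum_{j}a_j^s=1,\qquad \sum_{i\in\mathcal I}a_i^sb_i^{t_{\min}}=1,$$
where $j$ runs over the columns. Then $s=\dim_{\rm B}\eta(K)$ (see (F3) below). Put
$$g(t)=\min_j\frac{\log\sum_{i\in j}b_i^t}{\log a_j}.$$
This function is continuous and strictly increasing. Its zero $t_{\max}$ is the least $t$ such that $\sum_{i\in j}b_i^t\le1$ for every column $j$. In particular $\sum_ia_i^sb_i^{t_{\max}}\le1$, so $t_{\min}\le t_{\max}$.

The *column pressure* $\tau$ equals $g$ on $[t_{\min},t_{\max}]$ and $-\infty$ elsewhere. Its concave conjugate is $\tau^*(\alpha)=\inf_t(t\alpha-\tau(t))$. Fix $\theta\in(0,1)$ and put
$$\kappa_{\max}=\max_i\frac{\log b_i}{\log a_i},\qquad \gamma=1-\frac1{\kappa_{\max}}\in(0,1),\qquad \phi=\phi(\theta)=\frac{1/\theta-1}{\gamma}.$$

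Let $N_r(E)$ be the least number of closed axis-parallel squares of side $r$ needed to cover $E$. For $E\subset\mathbb R$ we use intervals of length $r$. Call $\alpha$ a *$\theta$-exponent* if there is a constant $C$ such that
$$N_r(K\cap Q)\le C(R/r)^\alpha,\qquad r=R^{1/\theta},$$
for all $0<R<1$ and all squares $Q$ of side $R$. The *Assouad spectrum* $\dim_{\rm A}^\theta K$ is the infimum of the $\theta$-exponents. Using balls centred in the set instead of squares only changes $C$.

**Theorem 1.** For every $\theta\in(0,1)$,
$$\dim_{\rm A}^\theta K=\dim_{\rm B}\eta(K)+\frac{\tau^*(\phi(\theta))}{\phi(\theta)}.$$

### Previous work

For Gatzouras–Lalley carpets, Lalley and Gatzouras [6] proved that $\dim_{\rm B}K=s+t_{\min}$, and Mackay [7] proved that $\dim_{\rm A}K=s+t_{\max}$. Fraser and Yu introduced the Assouad spectrum [3] and computed it for Bedford–McMullen carpets [4].

Theorem 1 for Gatzouras–Lalley carpets is the main theorem of Banaji, Fraser, Kolossváry and Rutar [1]; it also appears in Rutar's thesis [8]. Theirs is the only proof I know of, and it has two stages.

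1. In [1, §3], the method of types and separate covering arguments for "thin" and "thick" cylinders give a variational formula over pairs of probability vectors. This stage uses counting estimates from [6].
2. In [1, §4], the resulting non-smooth, non-convex optimisation problem is solved in three ranges of $\theta$. This stage uses relative entropy, Lagrange duality and a connectedness argument for level sets.

### What is new

The contribution of this paper is a proof that needs neither stage. We replace the formula by a system of inequalities and show directly that this system describes the $\theta$-exponents.

Call a pair $(t,p)$ *admissible* if
$$t\ge t_{\min},\qquad p\ge0,\qquad \sum_{i\in j}a_i^pb_i^t\le1\quad\text{for every column } j. \tag{1}$$

**Theorem 2.** A number $s+d$ is a $\theta$-exponent if and only if $d=t+p/\phi$ for some admissible pair $(t,p)$.

*Theorem 2 implies Theorem 1.* The last condition in (1) says that $p\ge-g(t)$. So for $t\in[t_{\min},t_{\max}]$ the least admissible $p$ is $-g(t)$, and for $t\ge t_{\max}$ it is $0$. Hence the least value of $t+p/\phi$ over admissible pairs is
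$$\min_{t_{\min}\le t\le t_{\max}}\Bigl(t-\frac{g(t)}\phi\Bigr)=\frac{\tau^*(\phi)}\phi.\qquad\square$$

The proof of Theorem 2 uses no entropy, variational formula or derivatives. It never locates an optimiser, and it treats all $\theta$ alike. It uses no result from [1], [6] or [7]. The only theorem it quotes is that two disjoint convex sets in the plane can be separated by a line.

It also gives two small improvements.

- The infimum defining $\dim_{\rm A}^\theta K$ is attained. The covering estimates in [1] lose a power of $\log(1/R)$.
- Some of the maps may have $b_i=a_i$. This extension of the formula was predicted in [1, §2.5.3].

Several ideas are borrowed. The facts in §2 and the use of approximate squares are standard (see [6, 7]), and (F1) is a form of Kraft's inequality. Placing the test set inside a cylinder of maximal eccentricity is as in [1]. Obtaining a lower bound from concatenation and convexity is in the spirit of Cerf and Petit's proof of Cramér's theorem [2]. The final $n$-th power argument is the one Karush [5] used for McMillan's inequality. Its polynomial count is all that remains of the method of types.

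## 2. Notation and three elementary facts

We write $X\lesssim Y$ if $X\le CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The constant may depend on the maps, on $\theta$ and on the fixed exponents. It never depends on scales, squares, words or sets of words.

For a word $w=i_1\cdots i_n$ over $\mathcal I$, let $T_w=T_{i_1}\circ\dots\circ T_{i_n}$. Its *width* is $a_w=a_{i_1}\cdots a_{i_n}$ and its *height* is $b_w=b_{i_1}\cdots b_{i_n}$. Its *column word* $\bar w$ is obtained by replacing each letter with the column containing it.

Let $F=\eta(K)$. The width $a_w$ and the set $\eta(T_wK)$ depend only on $u=\bar w$, and we denote them by $a_u$ and $F_u$. Thus $F_u$ is a copy of $F$ scaled by $a_u$.

The parameters $\gamma$ and $\phi$ enter only through the relations
$$a_w\le b_w^{1-\gamma},\qquad\qquad R^\gamma=(r/R)^{1/\phi}\quad\text{when } r=R^{1/\theta}. \tag{2}$$
The first is an equality for the words $i_*\cdots i_*$, where $i_*$ is a letter attaining $\kappa_{\max}$.

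For $0<r\le1$, let $W_r$ be the set of words of height less than $r$ whose proper prefixes all have height at least $r$. Let $W_r(v)$ consist of those words in $W_r$ that begin with $v$. Define a set $U_r$ of column words in the same way as $W_r$, using widths. Then $a_w\ge b_w\approx r$ for $w\in W_r$, and $a_u\approx r$ for $u\in U_r$.

**(F1)** *Let $m\ge0$ be a function on words with $\sum_{i\in\mathcal I}m(wi)\le m(w)$ for all $w$. If all proper prefixes of $v$ have height at least $r$, then*
$$\sum_{w\in W_r(v)}m(w)\le m(v).$$
*If the hypothesis is always an equality, so is the conclusion.*

Start from $\{v\}$ and repeatedly replace a word $w$ of height at least $r$ by its children $wi$. After finitely many steps this produces $W_r(v)$. No step increases the sum of $m$, and in the equality case no step changes it.

**(F2)** *A square of side $r$ meets $O(1)$ of the sets $T_wK$ with $w\in W_r$. An interval of length $r$ meets $O(1)$ of the sets $F_u$ with $u\in U_r$.*

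No word of $W_r$ is a prefix of another, so the rectangles $T_w([0,1]^2)\supset T_wK$ have disjoint interiors. Both sides of each have length $\gtrsim r$. Each one that meets the given square therefore covers area $\gtrsim r^2$ of the concentric square of side $3r$. The same argument works on the line.

**(F3)** *If $a_u\gtrsim r$, then $N_r(F_u)\approx(a_u/r)^s$.*

For $r\le 1$, the argument for (F1) gives $\sum_{u\in U_r}a_u^s=1$, so $\#U_r\approx r^{-s}$. The sets $F_u$ with $u\in U_r$ are non-empty, have diameter less than $r$, and have union $F$. By (F2), $N_r(F)\approx\#U_r\approx r^{-s}$. This estimate is trivial for $1\le r\lesssim1$, and the claim follows by scaling.

## 3. Admissible pairs give exponents

Let $(t,p)$ be admissible. We show that for all $0<r\le R\le1$ and every square $Q$ of side $R$,
$$N_r(K\cap Q)\lesssim(R/r)^{s+t}R^{-\gamma p}. \tag{3}$$
When $r=R^{1/\theta}$, the right side is $(R/r)^{s+t+p/\phi}$ by (2). So (3) proves the "if" part of Theorem 2.

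Each infinite word $\omega=i_1i_2\cdots$ codes the point $\bigcap_nT_{i_1\cdots i_n}K$, and every point of $K$ has a code. Let $K(w,u)$ be the set of points having a code $\omega$ such that $\omega$ begins with $w$ and $\bar\omega$ begins with $u$. Then
$$K(w,u)\subset T_wK\cap\eta^{-1}(F_u).$$
By (F2), $K\cap Q$ is covered by $O(1)$ of the "approximate squares" $K(v,u)$ with $v\in W_R$ and $u\in U_R$. Fix one such pair $v,u$, and define
$$m(w)=\begin{cases}b_w^t\,(a_w/a_u)^p&\text{if $\bar w$ is a prefix of $u$},\\[2pt] b_w^t\,(a_w/a_u)^s&\text{if $u$ is a prefix of $\bar w$},\\[2pt] 0&\text{otherwise.}\end{cases}$$
The first two formulas agree when $\bar w=u$.

This weight satisfies $\sum_im(wi)\le m(w)$:

- If $\bar w$ is a proper prefix of $u$, only the letters in the next column $j$ of $u$ contribute. The sum is $m(w)\sum_{i\in j}a_i^pb_i^t\le m(w)$, by (1).
- If $u$ is a prefix of $\bar w$, the sum is $m(w)\sum_{i\in\mathcal I}a_i^sb_i^t\le m(w)$, since $t\ge t_{\min}$.
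- Otherwise every term is zero.

Now let $w\in W_r(v)$ with $K(w,u)\ne\varnothing$. Then one of $\bar w$ and $u$ is a prefix of the other. Since $p\ge0$, it follows that $m(w)\ge b_w^t\min\{1,a_w/a_u\}^s$. The set $K(w,u)$ lies in a horizontal strip of height less than $r$, and its projection lies in both $F_{\bar w}$ and $F_u$. So by (F3),
$$N_r(K(w,u))\lesssim\Bigl(\frac{\min\{a_w,a_u\}}r\Bigr)^s\lesssim(R/r)^s\,r^{-t}\,m(w).$$
These sets cover $K(v,u)$. Summing with (F1) gives
$$N_r(K(v,u))\lesssim(R/r)^s\,r^{-t}\,m(v).$$
Finally, $b_v\approx a_u\approx R$, and $a_v\le R^{1-\gamma}$ by (2). Therefore
$$m(v)\le b_v^t\max\{1,a_v/a_u\}^p\lesssim R^{t-\gamma p}.$$
This proves (3). $\square$

## 4. Exponents give admissible pairs

Suppose that $s+d$ is a $\theta$-exponent. Applying the definition to each square of an optimal cover at scale $R$ gives
$$N_r(E)\lesssim(R/r)^{s+d}\,N_R(E)\qquad(E\subset K,\ \ 0<R<1,\ \ r=R^{1/\theta}). \tag{4}$$

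A *stack* is a non-empty set $A$ of non-empty words that all have the same column word and the same height. Write $a_A$ and $b_A$ for their common width and height. Geometrically, a stack is a family of congruent rectangles lying directly above one another.

### Step 1: test (4) on a stack

We claim that there is a constant $C$ such that for every stack $A$,
$$\#A\cdot b_A^{t_{\min}}\,\delta^{\,d-t_{\min}}\le C\qquad\text{whenever}\quad0<\delta\le\min\{b_A,\ a_A^\phi\}. \tag{5}$$

Choose $R\in(0,1)$ so that $r=R^{1/\theta}$ satisfies $r/R=\delta$. Let $v$ be the longest word of the form $i_*\cdots i_*$, possibly empty, with $b_v\ge R$. Then $b_v\approx R$. By (2) and the restriction on $\delta$,
$$a_va_A\ge R^{1-\gamma}\delta^{1/\phi}=R,\qquad b_vb_A\ge R\delta=r.$$

Let $E=\bigcup_{w\in A}T_{vw}K$. This set lies in a horizontal strip of height $b_v\approx R$, and its projection is a copy of $F$ scaled by $a_va_A$. By (F3),
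$$N_R(E)\lesssim(a_va_A/R)^s.$$

On the other hand, $E$ is the union of the sets $T_zK$ with $w\in A$ and $z\in W_r(vw)$. These words $z$ are distinct, because the words in $A$ have equal length. By projecting and using (F3) and $b_z\approx r$, we get
$$N_r(T_zK)\gtrsim(a_z/r)^s(b_z/r)^{t_{\min}}.$$
By (F2), a square of side $r$ meets $O(1)$ of the sets $T_zK$. Hence
$$N_r(E)\gtrsim\sum_{w\in A}\ \sum_{z\in W_r(vw)}\Bigl(\frac{a_z}r\Bigr)^s\Bigl(\frac{b_z}r\Bigr)^{t_{\min}}=\#A\,\Bigl(\frac{a_va_A}r\Bigr)^s\Bigl(\frac{b_vb_A}r\Bigr)^{t_{\min}}.$$
The last step is the equality case of (F1), which applies by the definition of $t_{\min}$.

Since $b_v/r\approx1/\delta$, these two estimates and (4) give
$$\#A\cdot\delta^{-s}\,(b_A/\delta)^{t_{\min}}\lesssim\frac{N_r(E)}{N_R(E)}\lesssim\delta^{-s-d}.$$
This is (5).

### Step 2: separate

Fixing $A$ and letting $\delta\to0$ in (5) shows that $d\ge t_{\min}$. Taking $\delta=\min\{b_A,a_A^\phi\}$ shows that at least one coordinate of the point
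$$P(A)=\Bigl(\log\bigl(\#A\cdot b_A^{\,d}\bigr),\ \ \log\bigl(\#A\cdot a_A^{\phi(d-t_{\min})}\,b_A^{t_{\min}}\bigr)\Bigr)\in\mathbb R^2$$
is at most $\log C$.

If $A$ and $B$ are stacks, so is $AB=\{ww':w\in A,\ w'\in B\}$. Cardinality, width and height all multiply, so $P(AB)=P(A)+P(B)$. Thus the set $\Sigma$ of all points $P(A)$ is closed under addition.

It follows that the convex hull of $\Sigma$ misses the open quadrant $(0,\infty)^2$. Otherwise, since the quadrant is open, it would contain a convex combination of points of $\Sigma$ with rational coefficients. Clearing denominators would give a point of $\Sigma$ in the quadrant. A large multiple of that point would lie in $\Sigma$ and have both coordinates greater than $\log C$, which is impossible.

By separation, there is a non-zero linear form $\ell$ with $\sup_\Sigma\ell\le\inf_{(0,\infty)^2}\ell$. The infimum is then finite, so the coefficients of $\ell$ are non-negative and the infimum is $0$. Normalise the coefficients to be $q$ and $1-q$, with $q\in[0,1]$, and put
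$$t=t_{\min}+q\,(d-t_{\min}),\qquad p=(1-q)\,\phi\,(d-t_{\min}).$$
Then $t\ge t_{\min}$, $p\ge0$ and $t+p/\phi=d$. The inequality $\ell(P(A))\le0$ says that
$$\sum_{w\in A}a_w^pb_w^t=\#A\cdot a_A^p\,b_A^t\le1\qquad\text{for every stack }A. \tag{6}$$

### Step 3: pass from stacks to columns

Fix a column $j$ and $n\ge1$. The height of a word in $j^n$ depends only on how often each letter occurs. So $j^n$ splits into at most $(n+1)^{\#j}$ stacks, and (6) gives
$$\Bigl(\sum_{i\in j}a_i^pb_i^t\Bigr)^n=\sum_{w\in j^n}a_w^pb_w^t\le(n+1)^{\#j}.$$
Taking $n$-th roots and letting $n\to\infty$ gives $\sum_{i\in j}a_i^pb_i^t\le1$. Thus $(t,p)$ is admissible and $d=t+p/\phi$. This completes the proof of Theorem 2, and hence of Theorem 1. $\square$
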